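\documentclass{amsart}
\usepackage{amsfonts, amsopn, amssymb, mathrsfs}

\newcommand{\Cz}[1]{\mathscr{C}_0(#1)}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\setof}[2]{\{#1 \mid #2\}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\tle}{\preccurlyeq}
\newcommand{\tge}{\succcurlyeq}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A characterisation of G\^{a}teaux renormability for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the trees $\Upsilon$ for which $\Cz{\Upsilon}$ has an
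equivalent G\^{a}teaux smooth norm. The necessary condition found by
R.~J.~Smith, in terms of increasing maps into a linear order $Z$, is
shown to be sufficient, and to be equivalent to an internal condition
on the open subsets of $\Upsilon$. We also construct a space $\Cz{L}$
that has a $\mathscr{C}^\infty$ smooth lattice norm and a quotient with
no equivalent G\^{a}teaux smooth norm. These results answer three
problems of Smith.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A norm on a real Banach space is \textit{G\^{a}teaux smooth}, or
\textit{G\^{a}teaux} for short, if it is G\^{a}teaux differentiable away
from the origin. \textit{Fr\'{e}chet} and $\mathscr{C}^\infty$ norms are
defined likewise. When we say that a space \textit{admits} a norm of
some kind, we always mean an equivalent norm. The usual way to obtain a
G\^{a}teaux norm is to make the dual norm strictly convex, but this is
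not always possible: Talagrand \cite{talagrand} showed that
$\mathscr{C}([0,\omega_1])$ admits a Fr\'{e}chet norm and no norm with
strictly convex dual. The general theory can be found in \cite{dgz}.

Since the work of Haydon \cite{haydon90,haydon99}, spaces of continuous
functions on trees have been a principal testing ground for renorming
questions. For many properties of norms, it is known exactly which trees
give rise to a space that can be renormed to have the property.
G\^{a}teaux smoothness was left open in \cite{haydon99}, and it is the
case that we settle here.

A \textit{tree} is a partially ordered set $(\Upsilon,\tle)$ in which
each of the sets $(0,t]=\setof{s}{s\tle t}$ is well-ordered. Other
intervals, such as $[s,t)$ and $[t,\infty)=\setof{u}{t\tle u}$, have the
obvious meanings, and $t^+$ is the set of immediate successors of $t$.
A \textit{limit point} is an element that is not minimal and has no
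immediate predecessor. In the \textit{interval topology}, a limit point
$t$ has basic neighbourhoods $(s,t]$, $s\prec t$, and all other points
are isolated. All our trees are assumed to be Hausdorff. This amounts to
saying that every non-empty chain that is bounded above has a supremum.
Then $\Upsilon$ is scattered and locally compact, the sets $(0,t]$ are
compact and open, and their indicator functions $\ind{(0,t]}$ span a
dense subspace of $\Cz{\Upsilon}$, the space of continuous real functions
vanishing at infinity \cite[Section 2]{haydon99}.

A map $\rho$ from $\Upsilon$ to a linear order is \textit{increasing} if
$s\tle t$ implies $\rho(s)\le\rho(t)$. A non-empty set
$E\subseteq\Upsilon$ is \textit{ever-branching} if every point of $E$
lies below two incomparable points of $E$. If
$\rho:\Upsilon\to\real$ is increasing, then $t$ is \textit{bad} for
$\rho$ if $\rho(u_n)\to\rho(t)$ for some sequence of distinct points
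$u_n\in t^+$. The following result is the model for ours.

\begin{thm}[Haydon \cite{haydon99}]
\label{frechet}
The space $\Cz{\Upsilon}$ admits a Fr\'{e}chet norm precisely when some
increasing map $\rho:\Upsilon\to\real$ has no bad points and is constant
on no ever-branching set.
\end{thm}

To treat G\^{a}teaux norms, Smith replaced the real line by two larger
linear orders.

\begin{defn}[Smith \cite{smith06,smithZ}]
Let $Z$ consist of the real sequences $x=(x_\xi)_{\xi\le\beta}$,
$\beta<\omega_1$, that are continuous and non-decreasing in $\xi$, and
strictly increasing on $[0,\beta)$. Let $Y\subseteq Z$ consist of those
that are strictly increasing on $[0,\beta]$. For distinct $x,y\in Z$,
put $x<y$ if $x$ is an initial segment of $y$, or if $x_\alpha>y_\alpha$
at the first index $\alpha$ where the two sequences disagree.

If $\rho:\Upsilon\to Z$ is increasing, then $t$ is \textit{$Z$-bad} for
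$\rho$ if $\rho(u_n)\to\rho(t)$ in the order topology of $Z$, for some
sequence of distinct points $u_n\in t^+$.
\end{defn}

The space $\Cz{\Upsilon}$ admits a norm with strictly convex dual if and
only if there is a strictly increasing map $\Upsilon\to Y$
\cite{smith06}, and this happens if and only if $\Upsilon$ is a
Gruenhage space \cite{smithG}. For G\^{a}teaux norms, Haydon
\cite{haydon95} found an obstruction in ever-branching Baire subsets.
The best sufficient and necessary conditions known to us are the
following.

\begin{thm}[Smith \cite{smithH}]
\label{suff}
Suppose that some increasing map $\rho:\Upsilon\to Y$ is constant on no
ever-branching set. Then $\Cz{\Upsilon}$ admits a G\^{a}teaux norm.
\end{thm}

\begin{thm}[Smith {\cite[Theorem 12]{smithZ}}]
\label{nec}
Suppose that $\Cz{\Upsilon}$ admits a G\^{a}teaux norm. Then some
increasing map $\rho:\Upsilon\to Z$ has no $Z$-bad points and is
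constant on no ever-branching set.
\end{thm}

The two conditions are different, as is shown by a tree $\Psi$
constructed in \cite[Example 15]{smithZ}. Smith asked whether the
converse of Theorem \ref{nec} holds \cite[Problem 1]{smithZ}, and
conjectured that $\Cz{\Psi}$ admits a G\^{a}teaux norm. He also asked for
an internal characterisation of G\^{a}teaux renormability for trees
\cite[Problem 2]{smithZ}.

We now describe our results. A family $\UU$ of subsets of a set $L$ is
\textit{$\sigma$-disjoint} if it is a countable union of families of
pairwise disjoint sets. Call two points of $L$ equivalent if they belong
to exactly the same members of $\UU$. The equivalence classes are the
\textit{atoms} of $\UU$, and $A_t$ denotes the atom containing $t$.

\begin{defn}
\label{resolving}
Let $\UU$ be a $\sigma$-disjoint family of open subsets of a tree
$\Upsilon$. A point $t$ is \textit{good} for $\UU$ if there is $U\in\UU$
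such that $t\in U$ and $t^+\cap U$ is a finite, possibly empty, subset
of $A_t$. We say that $\UU$ \textit{resolves} $\Upsilon$ if
\begin{enumerate}
\item no atom of $\UU$ contains an ever-branching set;
\item every $t\in\Upsilon$ is good for $\UU$ or is the least element of
$A_t$.
\end{enumerate}
\end{defn}

For instance, $\UU$ resolves $\Upsilon$ if its atoms are singletons. At
the other extreme, an ordinal $\Omega$ is resolved by $\{\Omega\}$. Our
main theorem answers both of the problems above.

\begin{thm}
\label{main}
For a tree $\Upsilon$, the following are equivalent:
\begin{enumerate}
\item $\Cz{\Upsilon}$ admits a G\^{a}teaux norm;
\item some increasing map $\rho:\Upsilon\to Z$ has no $Z$-bad points and
is constant on no ever-branching set;
\item $\Upsilon$ is resolved by a $\sigma$-disjoint family of open sets.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is Theorem \ref{nec}, which we do not
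reprove. We prove (2)$\Rightarrow$(3)$\Rightarrow$(1) in Section
\ref{sufficiency}. Smith suggested at the end of \cite{smithZ} that a
positive solution would need a common refinement of the methods of
Talagrand and Haydon and the methods that give strictly convex dual
norms. Section \ref{method} provides one.

\begin{cor}
\label{psi}
The space $\Cz{\Psi}$ admits a G\^{a}teaux norm. Hence the converse of
Theorem \ref{suff} is false.
\end{cor}

The last section also deals with lattice norms. Extending a result of
Fabian, H\'{a}jek and Zizler \cite{fhz}, Smith proved that if
$\Cz{\Upsilon}$ admits a G\^{a}teaux lattice norm, then it admits a norm
with strictly convex dual \cite[Corollary 2]{smithZ}. He asked whether
this remains true for $\Cz{L}$ with $L$ locally compact, or for Banach
lattices in general \cite[Problem 3]{smithZ}. Both answers are negative.

\begin{thm}
\label{lattice}
Let $\Upsilon$ be a tree in which every element has only countably many
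predecessors. Then $\Upsilon$ is a closed subspace of a scattered
locally compact space $L$ such that $\Cz{L}$ admits a
$\mathscr{C}^\infty$ lattice norm.
\end{thm}

\begin{cor}
\label{quotient}
There is a scattered locally compact space $L$ such that $\Cz{L}$ admits
a $\mathscr{C}^\infty$ lattice norm, while some quotient of $\Cz{L}$
admits no G\^{a}teaux norm. In particular, $\Cz{L}$ admits no norm with
strictly convex dual.
\end{cor}

This also strengthens Haydon's result \cite{haydon99} that Fr\'{e}chet
renormability does not pass to quotients. Our space $L$ is not compact,
and we leave the following question open.

\begin{prob}
Let $K$ be compact and suppose that $\mathscr{C}(K)$ admits a
G\^{a}teaux lattice norm. Must it admit a norm with strictly convex
dual?
\end{prob}

\section{A method of constructing G\^{a}teaux norms}
\label{method}

Call a continuous seminorm on a Banach space \textit{smooth} if its
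square is G\^{a}teaux differentiable at every point. If $T$ is a bounded
operator into a space with a G\^{a}teaux norm $|\cdot|$, then
$x\mapsto|Tx|$ is smooth. A non-negative function on a locally compact
space \textit{vanishes at infinity} if, for each $\varepsilon>0$, it is
less than $\varepsilon$ outside some compact set. Limits as $s\to t$ are
always taken over $s\ne t$, and $\nat=\{1,2,\dots\}$.

\begin{thm}
\label{construction}
Let $X$ be a Banach space, $L$ a scattered locally compact Hausdorff
space, and $\UU$ a $\sigma$-disjoint family of open subsets of $L$. Let
$p_t$ and $q_t$, $t\in L$, be smooth seminorms on $X$, and let $c,C>0$.
Suppose that, for every $x\in X$:
\begin{enumerate}
\item[(a)] $c\norm{x}\le\sup_t p_t(x)$, and $p_t(x),q_t(x)\le C\norm{x}$
for all $t$;
\item[(b)] the function $s\mapsto p_s(x)^2+q_s(x)^2$ vanishes at infinity
and, for every non-isolated $t\in L$,
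\[
\limsup_{s\to t}\,\bigl(p_s(x)^2+q_s(x)^2\bigr)\;\le\;p_t(x)^2;
\]
\item[(c)] there is a set $D\subseteq L$, meeting each atom of $\UU$ in
at most one point, such that whenever $t\notin D$ and $p_t(x)>0$, some
$u\in A_t$ satisfies $p_u(x)\ge p_t(x)$ and $q_u(x)>0$.
\end{enumerate}
Then $X$ admits a G\^{a}teaux norm.
\end{thm}

The norm will be a maximum over a compact set of measures, and we show
that the maximising measure is unique. Two known devices are involved.
Sums of squares of the measures of disjoint open sets appear in Smith's
strictly convex dual norms \cite{smithG}; here they determine the mass
of each member of $\UU$. A strictly concave weight appears in Haydon's
proof of \cite[Theorem 1]{haydon96}; here it determines how the mass is
distributed inside an atom. The important difference from Haydon's
setting is that $(q_t(x))_{t\in L}$ need not belong to $c_0(L)$.
Condition (b) allows $q_s(x)$ to stay large as $s\to t$, provided that
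this is paid for by an upward jump of $p_s(x)$ at $s=t$.

\begin{proof}
Adding $L$ to $\UU$ and closing under finite intersections affects
neither $\sigma$-disjointness nor the atoms. So we assume that $\UU$ is
closed under finite intersections and that
$\UU=\bigcup_{n\in\nat}\UU_n$, where each $\UU_n$ is a disjoint family
and $\UU_1=\{L\}$.

Since $L$ is scattered, $\Cz{L}^*=\ell_1(L)$. For $a\in\ell_1(L)$ and
$S\subseteq L$, write $a(S)=\sum_{t\in S}a_t$. On the positive cone,
$a\mapsto a(S)$ is $w^*$-lower semicontinuous if $S$ is open, and
$w^*$-upper semicontinuous if $S$ is compact. For $a\ge0$, put
\[
\varphi(a)\;=\;\sum_{n\in\nat}2^{-n}\sum_{U\in\UU_n}a(U)^2 .
\]
Then $\varphi$ is convex and $w^*$-lower semicontinuous, and
$\frac12a(L)^2\le\varphi(a)\le a(L)^2$. Thus
$M=\setof{a\ge0}{\varphi(a)\le1}$ is convex and $w^*$-compact, and
contains all the unit point masses. Let $\psi(r)=r/(1+r)$. On
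$[0,\infty)$ this function is strictly increasing and strictly concave,
with $\psi(0)=0$ and $0<\psi'\le1$. Define
\[
\Phi(a,x)\;=\;\sum_{t\in L}\bigl(a_tp_t(x)^2+\psi(a_t)q_t(x)^2\bigr),
\qquad
\tnorm{x}^2\;=\;\sup_{a\in M}\Phi(a,x).
\]
Each $\Phi(a,\cdot)^{1/2}$ is a seminorm so, by (a), $\tnorm{\cdot}$ is
an equivalent norm on $X$.

\smallskip
\textit{Step 1: for every $x$, the function $\Phi(\cdot,x)$ is
$w^*$-upper semicontinuous on $M$.} Fix $a\in M$ and set
$h(t)=p_t(x)^2+\psi'(a_t)q_t(x)^2$. The concavity of $\psi$ gives
\begin{equation}
\label{tangent}
\Phi(b,x)\;\le\;\Phi(a,x)+\sum_t h(t)b_t-\sum_t h(t)a_t
\qquad(b\in M).
\end{equation}
We have $p_t(x)^2\le h(t)\le p_t(x)^2+q_t(x)^2$. So, by (b), the bounded
function $h$ is upper semicontinuous and vanishes at infinity, and the
sets $\{h\ge\varepsilon\}$, $\varepsilon>0$, are compact. Now $h$ is
uniformly within $\varepsilon$ of the finite sum
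$\varepsilon\sum_{k\ge1}\ind{\{h\ge k\varepsilon\}}$. It follows that
$b\mapsto\sum_t h(t)b_t$ is $w^*$-upper semicontinuous on $M$. By
\eqref{tangent}, $\Phi(\cdot,x)$ is $w^*$-upper semicontinuous at $a$.
In particular, the supremum defining $\tnorm{x}^2$ is attained.

\smallskip
\textit{Step 2: if $x\ne0$, the supremum is attained at only one point.}
Let $D$ be as in (c), and let $a$ be any maximiser. Since
$\Phi(a,x)>0$, we have $\Phi(\lambda a,x)>\Phi(a,x)$ for all
$\lambda>1$. Hence $\varphi(a)=1$.

We claim that
\begin{equation}
\label{support}
a_t=0\quad\text{whenever }t\notin D\text{ and }q_t(x)=0.
\end{equation}
Suppose that $a_t>0$ for such a $t$. If $p_t(x)=0$, then deleting the
mass at $t$ gives a maximiser at which $\varphi<1$, and this is
impossible. If $p_t(x)>0$, take $u$ as in (c); note that $u\neq t$. Move
the mass at $t$ to $u$. As $u\in A_t$, this does not change $\varphi$,
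but it increases $\Phi(\cdot,x)$ by
\[
a_t\bigl(p_u(x)^2-p_t(x)^2\bigr)
+\bigl(\psi(a_u+a_t)-\psi(a_u)\bigr)q_u(x)^2\;>\;0.
\]
This contradiction proves \eqref{support}.

Now let $a$ and $b$ be maximisers. By concavity, $\frac12(a+b)$ is a
maximiser too, and the strict concavity of $\psi$ forces $a_t=b_t$
whenever $q_t(x)>0$. Together with \eqref{support}, this shows that
$d=a-b$ is supported in $D$. Moreover,
\[
0\;=\;2\varphi(a)+2\varphi(b)-4\varphi\bigl(\tfrac12(a+b)\bigr)
\;=\;\sum_{n}2^{-n}\sum_{U\in\UU_n}d(U)^2,
\]
so $d(U)=0$ for all $U\in\UU$. By inclusion and exclusion, $d(S)=0$ for
every $S$ in the algebra of sets generated by $\UU$. Let $t\in D$ and let
$F\subseteq D\setminus\{t\}$ be finite. Distinct points of $D$ lie in
distinct atoms, so some such $S$ contains $t$ and misses $F$. Therefore
$|d_t|\le\sum_{s\in D\setminus(F\cup\{t\})}|d_s|$. The right-hand side can
be made arbitrarily small, and so $d=0$.

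\smallskip
\textit{Step 3: the function $N=\tnorm{\cdot}^2$ is G\^{a}teaux
differentiable at each $x\ne0$.} This is the standard argument for
differentiating a maximum. By (a), the functions $p_t^2$ and $q_t^2$ are
uniformly Lipschitz on bounded sets, and hence so are the convex
functions $\Phi(b,\cdot)$, $b\in M$. Let $a$ be the maximiser for $x$.
Differentiating term by term, we see that $\Phi(a,\cdot)$ has a
G\^{a}teaux derivative $\ell\in X^*$ at $x$.

Fix $y\in X$ and $\lambda_k\downarrow0$, and let $a^k$ be a maximiser for
$x+\lambda_ky$. Then $\Phi(a^k,x)\to N(x)$. By Steps 1 and 2, $a$ is the
only $w^*$-cluster point of $(a^k)$, so $a^k\to a$. If
$\lambda>\lambda_k$ then, by convexity,
\begin{align*}
\frac{N(x+\lambda_ky)-N(x)}{\lambda_k}
&\le\frac{\Phi(a^k,x+\lambda_ky)-\Phi(a^k,x)}{\lambda_k}\\
&\le\frac{\Phi(a^k,x+\lambda y)-\Phi(a^k,x)}{\lambda}.
\end{align*}
By Step 1, the upper limit of the last expression as $k\to\infty$ is at
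most $(\Phi(a,x+\lambda y)-\Phi(a,x))/\lambda$. Letting
$\lambda\downarrow0$, we find that the one-sided derivative of $N$ at $x$
in the direction $y$ is at most $\ell(y)$. It is also at least $\ell(y)$,
because $N\ge\Phi(a,\cdot)$ with equality at $x$. As $y$ was arbitrary,
$\ell$ is the G\^{a}teaux derivative of $N$ at $x$.
\end{proof}

\section{Sufficient conditions for G\^{a}teaux renormability}
\label{sufficiency}

We begin with the order $Z$. The elements of $Z\setminus Y$ are those
whose last two terms are equal, and they have no strict extensions in
$Z$. By continuity, the first index at which two elements of $Z$
disagree is either $0$ or a successor. We write $x\cat r$ for the
sequence $x$ followed by the real number $r$. A subset of a partially
ordered set is \textit{convex} if it contains every point lying between
two of its points. Parts (1) and (2) of the next lemma are close to
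observations made in \cite{smithZ}. Part (3) is the property of $Z$ on
which our argument depends.

\begin{lem}
\label{orderZ}
The order $Z$ has the following properties.
\begin{enumerate}
\item For each $z\in Z$, the set $\setof{w\in Z}{w>z}$ is non-empty and
has a countable coinitial subset.
\item If $A\subseteq Z$ is non-empty and all terms of all its members lie
in $[0,1]$, then $A$ has a supremum in $Z$.
\item There is a $\sigma$-disjoint family $\II$ of convex subsets of
$Z$, none of which has a least element, such that some $I\in\II$
contains $z$ but not $w$ whenever
\[
\text{either}\quad z\in Y\text{ and }w<z,\qquad
\text{or}\quad z\in Z\setminus Y\text{ and }w>z.
\]
Each atom of $\II$ has at most two elements.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The one-term sequence $(z_0-1)$ exceeds $z$. If
$z=(z_\xi)_{\xi\le\beta}\in Y$, then the sequences $z\cat(z_\beta+k)$,
$k\in\nat$, form a coinitial set. If $z\notin Y$ and $w>z$, then
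$w_\alpha<z_\alpha$ at the first index $\alpha$ of disagreement, and
$z<(z_\xi)_{\xi<\alpha}\cat q<w$ for any rational
$q\in(w_\alpha,z_\alpha)$. Only countably many sequences arise in this
way.

(2) We define $z$ recursively, starting with
$z_0=\inf\setof{x_0}{x\in A}$ and taking suprema at limit indices.
Given $(z_\xi)_{\xi\le\alpha}$, we stop if no member of $A$ strictly
extends it. Otherwise we let $z_{\alpha+1}$ be the infimum of
$x_{\alpha+1}$ over the members $x$ of $A$ that do. If
$z_{\alpha+1}=z_\alpha$, then the process stops at $\alpha+1$. So it
stops at a countable index and yields $z\in Z$.

Each $x\in A$ is an initial segment of $z$ or satisfies
$x_\alpha>z_\alpha$ at the first index of disagreement. Thus $x\le z$.
Now let $w<z$. If $z$ strictly extends $w$, then so does some member of
$A$. Otherwise $z_\alpha<w_\alpha$ at the first index of disagreement,
and some $x\in A$ agrees with $w$ before $\alpha$ and has
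$x_\alpha<w_\alpha$. In both cases some member of $A$ exceeds $w$.

(3) Let $p<q$ be rational, and let $x$ be either the empty sequence or an
element of $Y$ with no term greater than $p$. Let $I(x,p,q)$ be the set
of all $z\in Z$ that extend, or equal, $x\cat r$ for some $r\in(p,q)$.
This set is convex by the definition of the order. It has no least
element, because increasing $r$ produces smaller elements. If
$z\in I(x,p,q)$, then $x$ consists of those terms of $z$ that are at
most $p$. So, for fixed $p$ and $q$, the sets $I(x,p,q)$ are pairwise
disjoint. Let $\II$ be the family of all of them.

Let $z$ and $w$ be as in the statement. In either case there is a first
index $\alpha$ such that $z_\alpha$ is defined and $w_\alpha$ is undefined
or different from $z_\alpha$, and $\alpha$ is $0$ or a successor. If
$\alpha>0$, then $z_\alpha>z_{\alpha-1}$. This is clear if $z\in Y$, and in
the other case $z_\alpha>w_\alpha\ge w_{\alpha-1}=z_{\alpha-1}$. Put
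$x=(z_\xi)_{\xi<\alpha}$ and choose rationals $p<z_\alpha<q$
sufficiently close to $z_\alpha$. Then $I(x,p,q)$ contains $z$ but not
$w$.

Finally, if $z<z'$ lie in the same atom of $\II$, then what we have just
proved shows that $z\in Y$ and $z'\notin Y$. So no atom has three
elements.
\end{proof}

Following \cite{smith06}, a convex subset $V$ of a tree that has a least
element $0_V$ is called a \textit{plateau}. Any set $S\subseteq\Upsilon$
splits naturally into plateaux. For $t\in S$, let $m(t)$ be the least
$r\tle t$ such that $[r,t]\subseteq S$. The \textit{components} of $S$
are the non-empty fibres of $m$. If $s\tle t$ and $[s,t]\subseteq S$, then
$s$ and $t$ lie in the same component. Hence the components of an open
set are open. The \textit{plateaux of} an increasing map are the
components of its level sets.

\begin{prop}
\label{ztoopen}
Suppose that $\rho:\Upsilon\to Z$ is increasing, has no $Z$-bad points
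and is constant on no ever-branching set. Then $\Upsilon$ is resolved by
a $\sigma$-disjoint family of open sets.
\end{prop}

\begin{proof}
By Lemma \ref{orderZ}(1), the absence of $Z$-bad points implies the
following property, which we use in its place.
\begin{itemize}
\item[$(*)$] For each $t\in\Upsilon$ there is $w>\rho(t)$ such that
$\rho(u)\ge w$ for all but finitely many $u\in t^+$.
\end{itemize}
Applying an order isomorphism $\real\to(0,1)$ to each term defines a
strictly increasing map $Z\to Z$. After composing $\rho$ with this map,
we may assume that all terms of every $\rho(t)$ lie in $(0,1)$.

Next we make $\rho$ continuous. Using Lemma \ref{orderZ}(2), put
$\bar\rho(t)=\sup_{s\prec t}\rho(s)$ if $t$ is a limit point, and
$\bar\rho(t)=\rho(t)$ otherwise. Then
\[
\bar\rho(s)\;\le\;\rho(s)\;\le\;\bar\rho(t)\qquad(s\prec t).
\]
So $\bar\rho$ is increasing. The same inequalities show that if
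$\bar\rho$ were constant on an ever-branching set, then $\rho$ would be
too. Also, $\bar\rho$ satisfies $(*)$, because $\bar\rho(t)\le\rho(t)$
and $\bar\rho=\rho$ on $t^+$. Replacing $\rho$ by $\bar\rho$, we may
therefore assume that $\rho(t)=\sup_{s\prec t}\rho(s)$ at every limit
point $t$.

Let $\II$ be as in Lemma \ref{orderZ}(3). Each $I\in\II$ is convex and
has no least element, so $\rho^{-1}(I)$ is open. Let $\UU$ consist of
\begin{enumerate}
\item[(i)] the components of the sets $\rho^{-1}(I)$, $I\in\II$;
\item[(ii)] the sets $V\setminus\{0_V\}$, where $V$ is a plateau of
$\rho$ with $\rho(0_V)\in Y$;
\item[(iii)] the sets $\{0_V\}$, where $V$ is as in (ii) and $0_V$ is
isolated.
\end{enumerate}
This is a $\sigma$-disjoint family of open sets. Note that a set of type
(i) contains every plateau of $\rho$ that it meets.

The map $\rho$ sends each atom of $\UU$ into an atom of $\II$, and so
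takes at most two values on it. Suppose that an atom contained an
ever-branching set $E$, and choose $t\in E$ with $\rho(t)$ as large as
possible. Then $\rho$ would be constant on the ever-branching set
$E\cap[t,\infty)$. This proves condition (1) of Definition
\ref{resolving}.

To prove condition (2), take $t\in\Upsilon$ and let $V$ be the plateau of
$\rho$ that contains it. By $(*)$, the set $t^+\cap V$ is finite, and
there is $w>\rho(t)$ such that $\rho(u)\ge w$ for all
$u\in t^+\setminus V$. There are three cases.

First suppose that $\rho(t)\notin Y$. Then $V\subseteq A_t$. Choose
$I\in\II$ containing $\rho(t)$ but not $w$, and let $U$ be the component
of $\rho^{-1}(I)$ containing $t$. Since $I$ is convex,
$t^+\cap U=t^+\cap V$. So $t$ is good.

Next suppose that $\rho(t)\in Y$ and $t\ne0_V$. Then
$U=V\setminus\{0_V\}$ belongs to $\UU$ and is contained in $A_t$, and
$t^+\cap U$ is finite. Again $t$ is good.

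Finally, suppose that $\rho(t)\in Y$ and $t=0_V$. If $t$ is isolated, then
$A_t=\{t\}$. If $t$ is a limit point, let $s\prec t$. Then
$\rho(s)<\rho(t)$, so some $I\in\II$ contains $\rho(t)$ but not
$\rho(s)$. The component of $\rho^{-1}(I)$ containing $t$ lies in
$(s,\infty)$, and it contains $A_t$. Thus every point of $A_t$ is an
upper bound of $(0,t)$, whose supremum is $t$. So $t$ is the least
element of $A_t$.
\end{proof}

Before constructing the norm, we put resolving families into a more
convenient form.

\begin{lem}
\label{normal}
Suppose that $\Upsilon$ is resolved by some family. Then there are a
$\sigma$-disjoint family $\UU$ of convex open sets, and a family $\VV$ of
pairwise disjoint plateaux with union $G$, such that:
\begin{enumerate}
\item each $V\in\VV$ lies in an atom of $\UU$, and each atom has at most
one point outside $G$;
\item no $V\in\VV$ contains an ever-branching set, and each $V\in\VV$
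contains the supremum of every non-empty chain in $V$ that is bounded
above in $\Upsilon$;
\item if $t\in V\in\VV$, then $F_t=t^+\cap V$ is finite, and there is
$U_t\in\UU$ with $t\in U_t$ and $t^+\cap U_t=F_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a resolving family and replace each member by its components.
The atoms can only become smaller. If $t$ and $u\in t^+$ were in the
same atom, then they still are, so good points remain good. We thus
obtain a resolving family $\UU_0$ of convex open sets. In the next two
paragraphs, the letters $A$ and $A_t$ denote atoms of $\UU_0$.

Call a limit point $u$ a \textit{tip} if there are $s\prec u$ and an atom
$A$ such that $[s,u)\subseteq A$ and $u\notin A$. In that case put
$\kappa(u)=A$. If $t$ is not a tip, put $\kappa(t)=A_t$. For
$U\in\UU_0$, let
\[
\widetilde U\;=\;\setof{t\in\Upsilon}{\kappa(t)\subseteq U},
\]
and let $\UU$ be the family of these sets. It is $\sigma$-disjoint, and
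its atoms are the non-empty sets $\widetilde A=\kappa^{-1}(A)$. If a tip
$u$ belongs to $U\in\UU_0$, then the open set $U$ meets $\kappa(u)$ and
hence contains it. So $U\subseteq\widetilde U$. Moreover, every
$u\in\widetilde U\setminus U$ is a tip, with $[s,u)\subseteq U$ for some
$s\prec u$. It follows that $\widetilde U$ is open and convex.

We check that $\UU$ resolves $\Upsilon$. Let $u$ be a tip and
$A=\kappa(u)$. Every member of $\UU_0$ containing $u$ contains $A$, and
$u\notin A$. So some $U\in\UU_0$ contains $A$ but not $u$. By convexity
$U$ misses $[u,\infty)$, and hence $\widetilde U$ misses $(u,\infty)$.
Therefore $u$ is good for $\UU$ and is maximal in $\widetilde A$. In
particular, all non-maximal elements of any atom $\widetilde A$ lie in
$A$. This shows that $\widetilde A$ contains no ever-branching set. It
also shows that
\begin{equation}
\label{closedatom}
u\in\widetilde A\quad\text{whenever $u$ is a limit point and
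$[s,u)\subseteq\widetilde A$ for some $s\prec u$}.
\end{equation}
Now suppose that $t$ is not a tip. If $t$ is good for $\UU_0$, then it is
good for $\UU$, because $t^+$ contains no tips. If $t$ is the least
element of $A_t$, then it is the least element of $\kappa^{-1}(A_t)$,
because each tip in that set lies above a point of $A_t$. So $\UU$
resolves $\Upsilon$.

Let $G$ be the set of points that are good for $\UU$, and let $\VV$
consist of the components of the sets $\widetilde A\cap G$. Every point
of $\widetilde A$ that has a strict predecessor in $\widetilde A$ belongs
to $G$. Given this, (1) is clear, (2) follows from \eqref{closedatom},
and (3) follows from the definition of a good point.
\end{proof}

For the rest of this section, fix $\UU$, $\VV$, $G$, $F_t$ and $U_t$ as in
Lemma \ref{normal}. Write $\UU=\bigcup_{n\in\nat}\UU_n$, where each
$\UU_n$ is a disjoint family, and put
\[
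O_n=\bigcup\UU_n,\qquad G_n=\setof{u\in G}{U_u\in\UU_n}.
\]
The operator $S$ and the index $i$ below are adapted from Haydon's proof
of Theorem \ref{frechet}.

For $f\in\Cz{\Upsilon}$ and $u\in G$, define
\[
Sf(u)\;=\;\frac{1}{1+\#F_u}\Bigl(f(u)-\sum_{v\in F_u}f(v)\Bigr),
\]
and put $Sf(u)=0$ for $u\notin G$. Then $|Sf(u)|\le\norm{f}_\infty$. If
$S\ind{(0,w]}(u)\ne0$, then $u\tle w$ and $F_u$ misses $(0,w]$. Since
$U_u$ is convex and $u^+\cap U_u=F_u$, we deduce that
\begin{equation}
\label{exit}
S\ind{(0,w]}(u)\ne0\quad\Longrightarrow\quad
u\text{ is the greatest element of }U_u\cap(0,w].
\end{equation}
If $u\in V\in\VV$, then $V\subseteq U_u$. So $S\ind{(0,w]}$ is non-zero at
no more than one point of each $V\in\VV$. By density, the restriction of
$Sf$ to $V$ belongs to $c_0(V)$ for every $f\in\Cz{\Upsilon}$.

Given $V\in\VV$, put $V^{(0)}=V$, let $V^{(\gamma+1)}$ be the set of points
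of $V^{(\gamma)}$ that lie below two incomparable points of
$V^{(\gamma)}$, and take intersections at limit ordinals. These sets are
downward closed in $V$. They are eventually empty, since $V$ contains no
ever-branching set. For $t\in V$, let $i(t)$ be the ordinal $\gamma$ for
which $t\in V^{(\gamma)}\setminus V^{(\gamma+1)}$. Then $i$ is decreasing
on $V$, and at most one $v\in F_t$ has $i(v)=i(t)$. Define
\[
B_t\;=\;\{t\}\cup\bigcup\setof{V\cap[v,\infty)}{v\in F_t\text{ and }
i(v)<i(t)}\qquad(t\in V),
\]
and put $B_t=\varnothing$ for $t\notin G$. If $s\prec t$ and
$u\in B_s\cap B_t$, then the immediate successor $v$ of $s$ below $u$
satisfies $v\tle t$ and $i(v)<i(s)$, so $i(t)<i(s)$. A strictly
decreasing map from a well-ordered set into the ordinals has finite
domain. Hence
\begin{equation}
\label{pointfinite}
\text{each }u\in\Upsilon\text{ belongs to }B_t\text{ for only finitely
many }t.
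\end{equation}

Let $|\cdot|$ be a G\^{a}teaux norm on $c_0(\Upsilon)$ with
$|\cdot|\le\norm{\cdot}_\infty$, for example the one whose dual norm is
$\norm{\cdot}_1+\norm{\cdot}_2$. For $n\in\nat$ and $t\in\Upsilon$, define
a smooth seminorm on $\Cz{\Upsilon}$ by
\[
q_{n,t}(f)\;=\;\bigl|\ind{B_t\cap G_n}\cdot Sf\bigr|.
\]

\begin{lem}
\label{seminorms}
Let $f\in\Cz{\Upsilon}$ and $n\in\nat$.
\begin{enumerate}
\item We have $q_{n,s}(f)\le\norm{f}_\infty$ for all $s$, and
$q_{n,s}(f)=0$ if $s\notin O_n$. The function $s\mapsto q_{n,s}(f)$
vanishes at infinity.
\item If $t$ is a limit point, then
$\limsup_{s\to t}q_{n,s}(f)\le|f(t)|$. If in addition $t\in O_n$, then
this upper limit is $0$.
\item If $t\in V\in\VV$ and $f(t)\ne0$, then there are $u\in V$ and
$m\in\nat$ such that $|f(u)|\ge|f(t)|$ and $q_{m,u}(f)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bound is clear. If $u\in B_s\cap G_n$, then $u\in O_n$ and $s$
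lies in the same atom as $u$, so $s\in O_n$. Since
$B_s\subseteq[s,\infty)$, it follows from \eqref{exit} that
\begin{equation}
\label{compactsupport}
q_{n,s}(\ind{(0,w]})=0\quad\text{unless }s\tle w.
\end{equation}
The last assertion follows by approximating $f$ uniformly by linear
combinations of the functions $\ind{(0,w]}$.

(2) The formula $\nu(f)=\limsup_{s\to t}q_{n,s}(f)$ defines a seminorm
with $\nu\le\norm{\cdot}_\infty$. We claim that
\begin{equation}
\label{kernel}
\nu\bigl(f-f(t)\ind{(0,t]}\bigr)=0\qquad(f\in\Cz{\Upsilon}).
\end{equation}
It is enough to consider $f=\ind{(0,w]}$, and the case $w=t$ is trivial.
If $t\notin(0,w]$, then the closed set $(0,w]$ misses a neighbourhood of
$t$, and \eqref{kernel} follows from \eqref{compactsupport}.

Suppose that $t\prec w$, and put
$k=\ind{(t,w]}=\ind{(0,w]}-\ind{(0,t]}$. Let $s\prec t$ and
$q_{n,s}(k)\ne0$. Then $Sk(u)\ne0$ for some $u\in B_s$. Either $u$ or one
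of its immediate successors lies in $(t,w]$, so $s\prec t\tle u$. By
convexity, the member $V$ of $\VV$ that contains $s$ and $u$ also
contains $t$. Thus $V$ does not depend on $s$. Since $Sk$ is non-zero at
no more than two points of $V$, \eqref{pointfinite} leaves only finitely
many possibilities for $s$. So $\nu(k)=0$, and \eqref{kernel} is proved.

It follows that $\nu(f)=|f(t)|\,\nu(\ind{(0,t]})\le|f(t)|$. Now let
$t\in U\in\UU_n$. Suppose that $s\in U$ and $q_{n,s}(\ind{(0,t]})\ne0$,
and take $u\in B_s\cap G_n$ with $S\ind{(0,t]}(u)\ne0$. Then $u\in U$,
because $u$ and $s$ lie in the same atom. As $\UU_n$ is a disjoint
family, $U_u=U$, and \eqref{exit} gives $u=t$. By \eqref{pointfinite},
there are only finitely many such $s$. Since $U$ is a neighbourhood of
$t$, we get $\nu(\ind{(0,t]})=0$, and so $\nu(f)=0$.

(3) Given $r\in V$ with $f(r)\ne0$, consider the set
\[
P\;=\;\setof{v\in V\cap[r,\infty)}{|f(v)|\ge|f(r)|}.
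\]
It lies in a compact set, and so is covered by finitely many intervals
$(0,w]$. Hence every non-empty chain in $P$ is bounded above. Its
supremum belongs to $P$, by Lemma \ref{normal}(2) and the continuity of
$f$. So $P$ has a maximal element $r^*$. We have $|f(v)|<|f(r^*)|$ for
all $v\in F_{r^*}$, and consequently
\begin{equation}
\label{split}
Sf(r^*)=0\quad\Longrightarrow\quad
f\text{ is non-zero at two or more points of }F_{r^*}.
\end{equation}

Put $u=t^*$, so that $u\in V$ and $|f(u)|\ge|f(t)|$. Suppose, for a
contradiction, that $Sf$ vanishes on $B_u$, and let
\[
E\;=\;\setof{r\in B_u\setminus\{u\}}{f(r)\ne0}.
\]
By \eqref{split}, $f$ is non-zero at two points of $F_u$. At least one of
them has index less than $i(u)$, so $E$ is non-empty. The set
$B_u\setminus\{u\}$ is upward closed in $V$. So if $r\in E$, then
$r^*\in B_u$, and \eqref{split} provides two incomparable points of $E$
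above $r$. Thus $E$ is ever-branching, contrary to Lemma
\ref{normal}(2). Hence $Sf(v)\ne0$ for some $v\in B_u$. If we choose $m$
with $v\in G_m$, then $q_{m,u}(f)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{nec} gives (1)$\Rightarrow$(2), and Proposition
\ref{ztoopen} gives (2)$\Rightarrow$(3). Assume (3), and adopt the
notation above. We apply Theorem \ref{construction} to $L=\Upsilon$,
$X=\Cz{\Upsilon}$ and $\UU$, with
\[
p_t(f)^2=g(t)f(t)^2,\qquad
q_t(f)^2=\sum_{n\in\nat}2^{-n}q_{n,t}(f)^2,
\]
where
\[
g(t)\;=\;1+\sum_{n\,:\,t\notin O_n}2^{-n}.
\]
The seminorms $p_t$ are clearly smooth, and termwise differentiation
shows that the $q_t$ are. Condition (a) holds because $1\le g\le2$ and
$q_t\le\norm{\cdot}_\infty$.

To verify (b), fix $f$ and put
\[
h_n(s)\;=\;
\begin{cases}
q_{n,s}(f)^2&\text{if }s\in O_n,\\
f(s)^2&\text{if }s\notin O_n.
\end{cases}
\]
By Lemma \ref{seminorms}(1), each $h_n$ vanishes at infinity and is
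bounded by $\norm{f}_\infty^2$, and
\[
p_s(f)^2+q_s(f)^2\;=\;f(s)^2+\sum_{n\in\nat}2^{-n}h_n(s).
\]
The series converges uniformly, so its sum vanishes at infinity. Let $t$
be a limit point. By Lemma \ref{seminorms}(2), we always have
$\limsup_{s\to t}h_n(s)\le f(t)^2$. If $t$ belongs to the open set $O_n$,
then the same lemma gives $\lim_{s\to t}h_n(s)=0$. Therefore
\[
\limsup_{s\to t}\,\bigl(p_s(f)^2+q_s(f)^2\bigr)
\;\le\;f(t)^2+\sum_{n\,:\,t\notin O_n}2^{-n}f(t)^2\;=\;p_t(f)^2 .
\]

Finally, $g$ is constant on each atom of $\UU$. So condition (c), with
$D=\Upsilon\setminus G$, follows from Lemma \ref{normal}(1) and Lemma
\ref{seminorms}(3). Hence $\Cz{\Upsilon}$ admits a G\^{a}teaux norm.
\end{proof}

\section{Examples}
\label{examples}

We first return to the tree $\Psi$.

\begin{proof}[Proof of Corollary \ref{psi}]
It is shown in \cite[Example 15]{smithZ} that $\Psi$ satisfies condition
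(2) of Theorem \ref{main}, and that every increasing map $\Psi\to Y$ is
constant on some ever-branching set. Theorem \ref{main} now gives both
assertions.
\end{proof}

The proof of Theorem \ref{lattice} is independent of the preceding
sections. We attach to each point of the tree its own convergent sequence
of isolated points, in such a way that the $n$th terms of these sequences
form a closed discrete set for each $n$. This yields a Talagrand operator
that respects the lattice structure, to which the following result
applies.

\begin{thm}[Haydon {\cite[Theorem 1]{haydon96}}]
\label{haydonnorm}
For any set $J$, the space $\ell_\infty(J)\oplus c_0(J)$ admits a lattice
norm that is infinitely differentiable on the open set of pairs $(y,z)$
satisfying
\[
\max\{\norm{y}_\infty,\norm{z}_\infty\}\;<\;
\bigl\|\,|y|+\tfrac12|z|\,\bigr\|_\infty .
\]
\end{thm}

We also use the coherent sequence from the classical construction of an
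Aronszajn tree; see the proof of \cite[Theorem II.5.9]{kunen}. There are
injections $e_\alpha:[0,\alpha]\to\nat$, $\alpha<\omega_1$, such that
whenever $\alpha<\beta$, the maps $e_\alpha$ and $e_\beta$ agree at all but
finitely many points of $[0,\alpha]$.

\begin{proof}[Proof of Theorem \ref{lattice}]
Let $r(t)<\omega_1$ be the order type of $(0,t)$. Let $L$ be the disjoint
union of $\Upsilon$ and $\Upsilon\times\nat$, and define
$\pi:L\to\Upsilon$ by $\pi(t)=\pi(t,n)=t$. For $t\in\Upsilon$, put
\[
K_t\;=\;(0,t]\cup\setof{(s,n)}{s\tle t\text{ and }n\ge e_{r(t)}(r(s))}.
\]
The coherence of the $e_\alpha$ implies that
\begin{equation}
\label{coherent}
K_s\text{ and }K_t\cap\pi^{-1}\bigl((0,s]\bigr)
\text{ differ by a finite set whenever }s\tle t.
\end{equation}
Declare $O\subseteq L$ to be open if each $t\in O\cap\Upsilon$ has a
neighbourhood $W$ in $\Upsilon$ such that $W\subseteq O$ and $O$ contains
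all but finitely many points of $K_t\cap\pi^{-1}(W)$. This defines a
topology in which $\pi$ is continuous and each singleton $\{(t,n)\}$ is
open and closed. It follows that $L$ is Hausdorff and scattered, and
that $\Upsilon$, with its interval topology, is a closed subspace. Also,
$(t,n)\to t$ as $n\to\infty$.

By \eqref{coherent}, each $K_t$ is open. To see that it is compact,
consider an open cover of it. By \eqref{coherent} again, each $s\tle t$
has a neighbourhood $W_s\subseteq(0,s]$ in $\Upsilon$ such that a single
member of the cover contains all but finitely many points of
$K_t\cap\pi^{-1}(W_s)$. Finitely many of the $W_s$ cover $(0,t]$, and so
there is a finite subcover. Thus $L$ is locally compact.

Since $e_{r(t)}$ is injective, $K_t$ meets each set $\Upsilon\times\{n\}$
in a finite set. The same is then true of every compact subset of $L$.
So, for $f\in\Cz{L}$, the function $(t,n)\mapsto2^{-n}f(t,n)$ belongs to
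$c_0(\Upsilon\times\nat)$. Let $J=\Upsilon\times\nat\times\{0,1\}$, and
define $R:\Cz{L}\to\ell_\infty(J)$ and $T:\Cz{L}\to c_0(J)$ by
\[
Rf(t,n,0)=f(t),\qquad Rf(t,n,1)=f(t,n),\qquad Tf(t,n,j)=2^{-n}f(t,n).
\]
Then $\norm{Rf}_\infty=\norm{f}_\infty$ and
$\norm{Tf}_\infty\le\frac12\norm{f}_\infty$.

Let $f\ne0$. We claim that $Tf$ is non-zero at some point of $J$ where
$|Rf|=\norm{f}_\infty$. If $|f|$ attains its maximum at $(t,n)$, then
$(t,n,1)$ is such a point. If it attains its maximum at $t\in\Upsilon$,
then $f(t,n)\ne0$ for large $n$, and $(t,n,0)$ is such a point. Hence
$(Rf,Tf)$ belongs to the open set in Theorem \ref{haydonnorm}. With the
norm of that theorem, $f\mapsto\norm{(Rf,Tf)}$ is therefore an equivalent
$\mathscr{C}^\infty$ norm on $\Cz{L}$. It is a lattice norm, because
$|f|\le|f'|$ implies $|Rf|\le|Rf'|$ and $|Tf|\le|Tf'|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotient}]
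Haydon \cite{haydon90} constructed a tree $\Upsilon$ of height $\omega_1$
such that $\Cz{\Upsilon}$ admits no G\^{a}teaux norm. Let $L$ be the space
given by Theorem \ref{lattice}. Since $\Upsilon$ is closed in $L$,
restriction maps $\Cz{L}$ onto $\Cz{\Upsilon}$, which is thus a quotient
of $\Cz{L}$. If $\Cz{L}$ admitted a norm with strictly convex dual, then
the induced quotient norm on $\Cz{\Upsilon}$ would also have strictly
convex dual. It would then be G\^{a}teaux, which is impossible.
\end{proof}

\end{document}
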